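\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ob}{\overline\Omega}

\title{Fully nonlinear elliptic equations as asymptotic limits\\
of vanishing moment systems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vanishing moment method of Feng and Neilan adds $-\eps\Delta^2u$ to a fully nonlinear elliptic equation and imposes one of three extra boundary conditions. For the Monge--Amp\`ere equation in dimension $d\ge3$, convergence was known only for radial data. We remove the symmetry assumption for smooth data. When $\partial_\nu\Delta u$ is prescribed, every smooth nondegenerate solution of a general elliptic equation is a limit of regularized solutions. When $\Delta u$ or $\partial_{\nu\nu}u$ is prescribed, the same holds for Monge--Amp\`ere and Hessian equations, provided that the boundary constant avoids a set of measure at most $\eps^N$, with $N$ arbitrary. The errors in $L^\infty$, $H^1$, $H^2$ then have the optimal orders $\eps$, $\eps^{3/4}$, $\eps^{1/4}$. The excluded values come from resonances of the boundary layer. An explicit inequality rules them out, while an example in the three-dimensional ball has infinitely many bifurcations as $\eps\searrow0$.

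\vspace{2mm}
\noindent\textbf{Key words:}~~vanishing moment method, Monge--Amp\`ere equation, fully nonlinear elliptic equation, boundary layer, resonance, error estimate.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35J96, 35J60, 35J40, 35B25, 35B32.
\end{abstract}

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{gather}
F(D^2u,\nabla u,u,x)=0\quad\mbox{in }\Omega,\label{P1}\\
u=g\quad\mbox{on }\Gamma,\label{P2}
\end{gather}
and with its approximation, as $\eps\searrow0$, by the system
\begin{gather}
-\eps\Delta w+F(D^2u,\nabla u,u,x)=0,\quad w=\Delta u\quad\mbox{in }\Omega,\label{E1}\\
u=g,\quad \B_iu=\theta\quad\mbox{on }\Gamma.\label{E2}
\end{gather}
Here $\Gamma$ is the smooth boundary of a bounded domain $\Omega\subset\mathbb R^d$, $\nu$ is its outer normal, $\theta$ is a constant, and $\B_i$ is one of the operators
\[
\B_1u:=\Delta u,\qquad \B_2u:=\partial_\nu\Delta u,\qquad \B_3u:=D^2u\,\nu\cdot\nu .
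\]
This is the vanishing moment method of Feng and Neilan \cite{FN09a,FN11}, who take $\theta=\eps$ or $\theta=\eps^2$. It makes fully nonlinear equations accessible to Galerkin schemes. The main example is the Monge--Amp\`ere equation $\det D^2u=f$.

Feng and Neilan asked whether the regularized solutions converge, at which rate, and how the limit is related to the viscosity solution \cite[Section~2.2]{FN09a}. The usual viscosity arguments do not apply, because \eqref{E1} has no comparison principle. They settled the radial Monge--Amp\`ere problem in \cite{FN11,FN14}. Linear equations are treated by Feng, Lewis and Schnake \cite{FLS}. A result for the planar Monge--Amp\`ere equation was announced in \cite{FN09a}. Numerical work on the method continues (see \cite{FN09b,CHP,CGZ}), and the convergence result quoted in the recent paper \cite{CGZ} is still the radial one. We know of no convergence theorem for nonradial Monge--Amp\`ere data when $d\ge3$.

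Our aim is to answer these questions in every dimension when \eqref{P1}--\eqref{P2} has a smooth solution. For the Monge--Amp\`ere equation this covers all smooth data with $f>0$ on a uniformly convex domain, and all three boundary conditions. With $\B_2$ we obtain convergence for general $F$ and every $\theta\in[0,1]$. With $\B_1$ and $\B_3$ the Hessian changes by an amount of order one in a boundary layer, and the Monge--Amp\`ere operator may lose ellipticity there. We prove convergence for $\theta$ outside a set of measure at most $\eps^N$. We also show that in three dimensions the linearized problem can be singular for arbitrarily small $\eps$, and that uniqueness fails.

A related limit appears in the treatment by Colli and Fukao \cite{CF} of nonlinear diffusion equations as limits of Cahn--Hilliard systems. They split the second order term into a monotone part and an anti-monotone part. They test by $-\Delta u$, absorb an anti-monotone part of size $\eps^{1/2}$ into the fourth order term, and bound higher derivatives at the cost of a power of $\eps$. In Lemma~3.1 we apply this test to the linearization of \eqref{E1}, which has an analogous splitting. For $\B_2$ the perturbation of the monotone part has size $\eps^{1/2}$, and the test by the Laplacian suffices. For $\B_1$ and $\B_3$ it has size one on a strip of width $\eps^{1/2}$ and cannot always be absorbed. The additional observation is that it depends monotonically on $\theta$.

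Several other tools are borrowed. The boundary layer expansion follows Vishik and Lyusternik \cite{VL}, and correcting such an expansion by a fixed point argument is classical \cite{Fi,vH}. Combining expansions of high order with the exclusion of resonant parameters is the strategy of Malchiodi and Montenegro \cite{MM}. Our way of measuring the resonant set resembles Wegner's estimate \cite{We}.

Three limitations should be kept in mind. Nonsmooth viscosity solutions are not treated. The convergence concerns solutions that we construct, and not all solutions of \eqref{E1}--\eqref{E2}. Finally, we do not decide whether solutions exist at the excluded values of $\theta$.

Section~2 gives the assumptions, some examples and the convergence theorem. Section~3 contains the estimates for the linearized operator, and Section~4 derives the theorem from them. The leading terms of the error are computed in Section~5. In Section~6 we give a condition under which no small $\theta$ is excluded, and then the example of nonuniqueness. The approximate solutions are built in Section~7. The contents are as follows.

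\begin{itemize}
\item[1.] Introduction
\item[2.] Convergence results
\begin{itemize}
\item[2.1.] Notation
\item[2.2.] Approximate solution of the vanishing moment system
\item[2.3.] Convergence theorem
\end{itemize}
\item[3.] Uniform estimates
\begin{itemize}
\item[3.1.] Linearized problem for (P)$_\eps$
\item[3.2.] Deduction of the estimates
\end{itemize}
\item[4.] Proof of the convergence theorem
\item[5.] Error estimate
\item[6.] Improvement of the results
\item[7.] Appendix
\end{itemize}

\section{Convergence results}

We call (P) the problem \eqref{P1}--\eqref{P2}, and (P)$_\eps$ the problem \eqref{E1}--\eqref{E2}.

\subsection{Notation}

Throughout, $d\ge2$, $\eps\in(0,1]$, $\theta\in[0,1]$ and
\[
h:=\eps^{1/2}.
\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and set
\[
W:=H^2(\Omega)\cap H^1_0(\Omega),\qquad
Y_i:=\{\psi\in H^{d+4}(\Omega):\ \psi=\B_i\psi=0\mbox{ on }\Gamma\}.
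\]
Recall that $H^d(\Omega)$ is an algebra and that $H^{d+4}(\Omega)\subset C^4(\Ob)$. Positive constants $c$, $C$, and those implied by $O(\cdot)$, do not depend on $\eps$ or $\theta$. They may depend on the data and on the integers $J$ and $N$ below.

The arguments of $F$ are $(X,p,s,x)$, where $X$ is a symmetric matrix, and the derivative $F_X$ is a symmetric matrix too. For a function $z$ we put $F[z]:=F(D^2z,\nabla z,z,x)$, and likewise for the derivatives of $F$. Further,
\[
F'[z]\psi:=F_X[z]:D^2\psi+F_p[z]\cdot\nabla\psi+F_s[z]\psi,\qquad
\mathcal F_\eps(z):=-\eps\Delta^2z+F[z].
\]

Let $r(x)$ be the distance from $\Gamma$. It is smooth in a collar $\{r\le2r_0\}$. There we set $n:=\nabla r$ and $\partial_n:=n\cdot\nabla$, so that $\partial_nn=0$, and $n=-\nu$ on $\Gamma$. Fix a smooth function $\chi=\chi(r)$ with values in $[0,1]$, supported in $\{r<2r_0\}$ and equal to $1$ on $\{r\le r_0\}$.

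Let $\mathcal S$ be the space of smooth functions $U(x,y,\theta)$ on $\Ob\times[0,\infty)\times[0,1]$ that vanish for $x\notin\operatorname{supp}\chi$ and, together with all their derivatives, decay faster than every power of $y$, uniformly in $(x,\theta)$. A prime on $U$ denotes $\partial_y$, and $U^h(x):=U(x,r(x)/h,\theta)$.

\subsection{Approximate solution of the vanishing moment system}

The following two assumptions are always in force.
\begin{itemize}
\item[(A1)] $\Gamma$, $F$ and $g$ are of class $C^\infty$.
\item[(A2)] Problem (P) has a solution $u\in C^\infty(\Ob)$ such that $M:=F_X[u]$ is positive definite on $\Ob$ and $\mathcal L:=F'[u]$ is injective on $W$.
\end{itemize}
Injectivity is automatic if $F_s[u]\le0$. By the Fredholm alternative, the Dirichlet problem for $\mathcal L$ is uniquely solvable. In the collar we define
\[
a:=Mn\cdot n>0,\qquad \gamma:=a^{1/2},\qquad \omega:=e^{-\gamma r/h},\qquad E:=\chi\omega,
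\]
and we extend $E$ by zero. For $i\in\{1,3\}$ we also need a structure condition.
\begin{itemize}
\item[(A3)] The map $t\mapsto F(X+t\,\xi\otimes\xi,p,s,x)$ is affine for all $(X,p,s,x)$ and all $\xi\in\mathbb R^d$.
\end{itemize}
Then $F_X$ is affine along the same lines. We define a matrix field $K$ and a function $b$ in the collar by
\begin{equation}\label{Kb}
F_X(D^2u+t\,n\otimes n,\nabla u,u,x)=M+tK,\qquad
b:=\begin{cases}\Delta u&\mbox{if }i=1,\\ D^2u\,n\cdot n&\mbox{if }i=3.\end{cases}
\end{equation}
Our last assumption makes the linearized problem symmetric and monotone in $\theta$.
\begin{itemize}
\item[(A4)] $F(X,p,s,x)=S(X)-f(x)$, and $K$ is positive semidefinite on $\Gamma$.
\end{itemize}

\paragraph{Example 1 [\emph{Monge--Amp\`ere equation}].}
Let $F=\det X-f(x)$, with $\Omega$ uniformly convex, the data smooth and $f>0$ on $\Ob$. By \cite{CNS84}, the convex viscosity solution is in $C^\infty(\Ob)$. The determinant satisfies (A3). The matrix $M+tK=\cof(D^2u+t\,n\otimes n)$ is positive definite for every $t\ge0$, so that $K\ge0$. Thus (A1)--(A4) hold.

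\paragraph{Example 2 [\emph{Hessian equations}].}
Let $F=\sigma_k(X)-f(x)$, where $\sigma_k(X)$ is the sum of the principal minors of order $k$ and the data are as above. There is a smooth admissible solution \cite{CNS85}. The operator is elliptic on the admissible cone, and this cone is preserved by adding nonnegative matrices. Hence (A1)--(A4) follow as in Example~1.

\paragraph{Example 3 [\emph{Prescribed Gauss curvature}].}
For $F=\det X-f(x)(1+|p|^2)^{(d+2)/2}$ with $f>0$ on $\Ob$, (A3) holds, and every convex solution in $C^\infty(\Ob)$ satisfies (A2).

\paragraph{Example 4 [\emph{Uniformly elliptic equations}].}
If $F$ is smooth and uniformly elliptic and $F_s\le0$, every solution in $C^\infty(\Ob)$ satisfies (A2). No concavity is needed. If $F$ is quasilinear, then (A3) holds with $K=0$.

\medskip
The next result is proved in the Appendix.

\paragraph{Proposition 2.1.}
{\it Assume {\rm(A1)}, {\rm(A2)}, and also {\rm(A3)} if $i\ne2$. Let $J\ge6$. There are $u_j\in C^\infty(\Ob\times[0,1])$, $U_j\in\mathcal S$, and a polynomial $z_h$ in $h$ with coefficients in $C^\infty(\Ob\times[0,1])$, such that
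\begin{equation}\label{v}
v:=u+\sum_{j=2}^Jh^j\bigl(u_j+U_j^h\bigr)+h^{J-2}z_h
\end{equation}
satisfies $v=g$ and $\B_iv=\theta$ on $\Gamma$, and
\begin{equation}\label{res}
\|\mathcal F_\eps(v)\|_{C^l(\Ob)}\le C_l\,h^{J-2-l}\qquad\mbox{for all }l\ge0 .
\end{equation}
We have $U_2=0$ if $i=2$, and $U_2=-\chi a^{-1}(b-\theta)e^{-\gamma y}$ otherwise. Moreover,
\begin{equation}\label{u2}
\mathcal Lu_2=\Delta^2u\quad\mbox{in }\Omega,\qquad u_2=-U_2|_{y=0}\quad\mbox{on }\Gamma .
\end{equation}}

\subsection{Convergence theorem}

We use the terminology of \cite{FN09a}.

\paragraph{Definition 2.2.}
{\it A solution of {\rm(P)}$_\eps$ is a function $u_\eps\in C^\infty(\Ob)$ with $\mathcal F_\eps(u_\eps)=0$ in $\Omega$ and $u_\eps=g$, $\B_iu_\eps=\theta$ on $\Gamma$. A limit in $H^2(\Omega)$ of such solutions, as $\eps$ and $\theta$ tend to zero, is a strong moment solution of {\rm(P)}.}

\paragraph{Theorem 2.3.}
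{\it Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[{\rm(i)}] Let $i=2$. There are $\bar\eps,\delta_0>0$ such that, for all $\eps\le\bar\eps$ and $\theta\in[0,1]$, problem {\rm(P)}$_\eps$ has exactly one solution with $\|u_\eps-u\|_{C^2(\Ob)}\le\delta_0$. It converges to $u$ in $C^2(\Ob)$ as $\eps\searrow0$.
\item[{\rm(ii)}] Let $i\in\{1,3\}$, assume {\rm(A3)} and {\rm(A4)}, and fix an integer $N\ge2$. There are $\bar\eps>0$ and sets $\Theta_\eps\subset[0,1]$ of Lebesgue measure
\[
|\Theta_\eps|\le\eps^N
\]
such that {\rm(P)}$_\eps$ has a solution $u_\eps$ for all $\eps\le\bar\eps$ and $\theta\in[0,1]\setminus\Theta_\eps$. These solutions are bounded in $C^2(\Ob)$ and converge to $u$ in $C^1(\Ob)\cap H^2(\Omega)$ as $\eps\searrow0$.
\end{itemize}
In both cases the convergence is uniform in $\theta$, and $u$ is a strong moment solution.}

\medskip
For the Monge--Amp\`ere equation and the customary value $\theta=\eps$, this gives the following.

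\paragraph{Corollary 2.4.}
{\it In the setting of Example~1, let $d\ge3$ and $N\ge2$.
\begin{itemize}
\item[{\rm(a)}] For $i=2$ and $\theta=\eps$, convex solutions exist for all small $\eps$ and converge to $u$.
\item[{\rm(b)}] For $i\in\{1,3\}$, solutions converging to $u$ exist for all small $\eps$, with some $\theta\in[\eps,\eps+2\eps^N]$.
\item[{\rm(c)}] Let $i\in\{1,3\}$ and $\theta=\eps$. For almost every $t>0$, the problem with data $(t^df,tg)$ has solutions converging to $tu$ for all small $\eps$ outside a set $Z_t$, where $|Z_t\cap(0,s)|=o(s^{N-1})$ as $s\searrow0$.
\end{itemize}}

\section{Uniform estimates}

We estimate the inverse of the operator
\[
L\psi:=\eps\Delta^2\psi-F'[v]\psi,\qquad\psi\in Y_i .
\]
A negative power of $h$ may be lost, as long as the exponent does not depend on $J$.

\subsection{Linearized problem for (P)$_\eps$}

If $i=2$, then \eqref{v} and $U_2=0$ give
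\begin{equation}\label{exp2}
\|v-u\|_{C^1(\Ob)}\le Ch^2,\qquad D^2(v-u)=h\,(U_3'')^h\,n\otimes n+O(h^2).
\end{equation}
For the rest of this subsection, let $i\in\{1,3\}$ and assume (A3). Then
\begin{gather}
v-u=h^2\Bigl(u_2-\frac{b-\theta}{a}E\Bigr)+O(h^3),\qquad
\nabla(v-u)=h\,\frac{b-\theta}{\gamma}\,E\,n+O(h^2),\label{exp0}\\
D^2(v-u)=-(b-\theta)E\,n\otimes n+hR,\qquad |R|+|\partial_\theta R|+h|\nabla R|\le C.\label{exp1}
\end{gather}
The expansions \eqref{exp0} can also be differentiated in $\theta$. We split the leading coefficient of $F'[v]$ as $F_X[v]=M-\Pi$. By \eqref{Kb},
\begin{equation}\label{Pi}
\Pi=(b-\theta)EK+O(h),\qquad \partial_\theta\Pi=-EK+O(h).
\end{equation}

Write $F_{jk,lm}$ for the second derivatives of $F$ with respect to $X$, and sum over repeated indices. Condition (A3) says that $F_{jk,lm}\xi_j\xi_k\xi_l\xi_m=0$ for all $\xi$. Differentiating in $\xi$ and using the symmetries of $F_{jk,lm}$, we get
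\[
F_{jk,lm}\,\xi_k\xi_l\xi_m=0\qquad\mbox{for all $j$ and }\xi .
\]
In particular,
\begin{equation}\label{Kn}
Kn=0 .
\end{equation}
By polarization, $F_{jk,lm}\partial_{klm}z=0$ for every smooth $z$. Hence $\dv F_X[v]$ contains no third derivative of $v$. It is therefore uniformly bounded, and it vanishes under (A4).

We equip $W$ with the scalar product
\[
(\psi,\eta)_\eps:=\int_\Omega M\nabla\psi\cdot\nabla\eta\,dx+
\begin{cases}\eps\int_\Omega\Delta\psi\,\Delta\eta\,dx&\mbox{if }i=1,\\[1mm]
\eps\int_\Omega D^2\psi:D^2\eta\,dx&\mbox{if }i=3.\end{cases}
\]
It does not depend on $\theta$, and its norm satisfies
\begin{equation}\label{norm}
\|\psi\|_{H^1}+h\|\psi\|_{H^2}\le C\|\psi\|_\eps .
\end{equation}
For $\psi\in Y_i$ and $\eta\in W$, integration by parts yields
\begin{equation}\label{weak}
\int_\Omega\eta\,L\psi\,dx=(\psi,\eta)_\eps-\int_\Omega\Pi\nabla\psi\cdot\nabla\eta\,dx
+\int_\Omega(\beta_1\cdot\nabla\psi+\beta_0\psi)\,\eta\,dx .
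\end{equation}
Here $\beta_1:=\dv F_X[v]-F_p[v]$ and $\beta_0:=-F_s[v]$ are uniformly bounded, and both vanish under (A4).

\subsection{Deduction of the estimates}

\paragraph{Lemma 3.1.}
{\it For all sufficiently small $\eps$,
\begin{equation}\label{lin2}
\|\psi\|_{H^2}\le C\|\eps\Delta^2\psi-\mathcal L\psi\|\qquad\mbox{for all }\psi\in Y_2 .
\end{equation}
If $i=2$, the same estimate holds with $\|L\psi\|$ on the right.}

\paragraph{Proof.}
We use the inequality of Ladyzhenskaya and Sobolevskii (see \cite[Chapter~3]{LU} or \cite{BE}). It states that, for a smooth positive definite matrix field $M$ on a smooth bounded domain,
\[
\int_\Omega(M:D^2\psi)\,\Delta\psi\,dx\ge c\|\psi\|_{H^2}^2-C\|\psi\|^2\qquad\mbox{for all }\psi\in W .
\]
Test $G:=\eps\Delta^2\psi-\mathcal L\psi$ by $-\Delta\psi$. As $\partial_\nu\Delta\psi=0$, the fourth order term contributes $\eps\|\nabla\Delta\psi\|^2\ge0$. After interpolation of the lower order terms we obtain
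\begin{equation}\label{gar}
\|\psi\|_{H^2}\le C(\|G\|+\|\psi\|).
\end{equation}
Suppose that $\|\psi\|\le C\|G\|$ fails for arbitrarily small $\eps$ and arbitrarily large $C$. Then there are $\eps_l\to0$ and $\psi_l\in Y_2$ with $\|\psi_l\|=1$ and $\|G_l\|\to0$. By \eqref{gar}, a subsequence converges weakly in $W$ and strongly in $L^2(\Omega)$. The limit $\psi$ satisfies $\|\psi\|=1$ and $\mathcal L\psi=0$, against (A2). This proves \eqref{lin2}. The last assertion follows because $\|(F'[v]-\mathcal L)\psi\|\le Ch\|\psi\|_{H^2}$ by \eqref{exp2}.
\hfill$\Box$

\paragraph{Lemma 3.2.}
{\it Let $i\in\{1,3\}$, assume {\rm(A3)} and {\rm(A4)}, and let $N\ge2$. For all sufficiently small $\eps$ there is $\Theta_\eps\subset[0,1]$ with $|\Theta_\eps|\le\eps^N$ such that
\[
\|\psi\|_{H^2}\le Ch^{-(2N+d+2)}\|L\psi\|\qquad\mbox{for all }\psi\in Y_i,\ \theta\in[0,1]\setminus\Theta_\eps .
\]
The set of pairs $(\eps,\theta)$ with $\theta\in\Theta_\eps$ is relatively open.}

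\paragraph{Proof.}
Define a compact self-adjoint operator $T$ on $W$ by
\[
(T\psi,\eta)_\eps=\int_\Omega\Pi\nabla\psi\cdot\nabla\eta\,dx .
\]
Its positive eigenvalues are the positive terms of the sequence
\[
\mu_j(\theta):=\sup_{\substack{V\subset W\\ \dim V=j}}\ \min_{\substack{\psi\in V\\ \|\psi\|_\eps=1}}(T\psi,\psi)_\eps ,\qquad j\ge1 .
\]
Each $\mu_j$ is continuous in $(\eps,\theta)$. Put $\delta:=h^{2N+d+1}$, assume $\delta\le1/2$, and let
\[
\Theta_\eps:=\bigcup_{j\ge1}\{\theta\in[0,1]:\ |\mu_j(\theta)-1|<\delta\}.
\]
The openness claim is then clear.

We first count the indices that contribute. Let $\lambda_j\ge cj^{2/d}$ be the Dirichlet eigenvalues of $-\Delta$. Every subspace of dimension $j$ contains some $\psi\neq0$ that is orthogonal in $L^2(\Omega)$ to the first $j-1$ eigenfunctions. This function satisfies $\|\Delta\psi\|^2\ge\lambda_j\|\nabla\psi\|^2$. Since $\Pi$ is bounded, it follows that $\mu_j\le C/(\eps\lambda_j)$. So only indices $j\le Ch^{-d}$ contribute to $\Theta_\eps$.

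Next we show that each $\mu_j$ passes through the value $1$ with a definite speed. Choose $\kappa>0$ such that $\kappa b\le1$ in the collar. As $K\ge0$ on $\Gamma$ and $rE\le Ch$, we have $EK\ge-ChI$. Thus \eqref{Pi} gives the matrix inequality
\[
\partial_\theta\bigl(e^{\kappa\theta}\Pi\bigr)=e^{\kappa\theta}\bigl(\kappa(b-\theta)-1\bigr)EK+O(h)\le C_1hM .
\]
Hence $\theta\mapsto e^{\kappa\theta}(T\psi,\psi)_\eps-C_1h\theta$ is nonincreasing whenever $\|\psi\|_\eps=1$. The scalar product is independent of $\theta$, so $\theta\mapsto e^{\kappa\theta}\mu_j(\theta)-C_1h\theta$ is nonincreasing as well. If $|\mu_j-1|<\delta$ at two points $\theta_1<\theta_2$, then
\[
e^{\kappa\theta_2}(1-\delta)\le e^{\kappa\theta_1}(1+\delta)+C_1h(\theta_2-\theta_1),
\]
and therefore $(\kappa-C_1h)(\theta_2-\theta_1)\le2e^\kappa\delta$. For small $h$, each set in the union has diameter at most $C\delta$, and
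\[
|\Theta_\eps|\le Ch^{-d}\delta=Ch^{2N+1}\le\eps^N .
\]

If $\theta\notin\Theta_\eps$, the spectrum of $T$ has distance at least $\delta$ from $1$. By (A4), the right-hand side of \eqref{weak} equals $((I-T)\psi,\eta)_\eps$. Thus $\delta\|\psi\|_\eps\le\|(I-T)\psi\|_\eps\le C\|L\psi\|$, and we conclude by \eqref{norm}.
\hfill$\Box$

\section{Proof of the convergence theorem}

A polynomial bound for $L^{-1}$ is enough to turn $v$ into an exact solution.

\paragraph{Lemma 4.1.}
{\it For each integer $\sigma\ge0$ there is $J=J(\sigma,d)$ with the following property. Let $v$ be given by Proposition~2.1 with this $J$. Suppose that, for some pair $(\eps,\theta)$,
\begin{equation}\label{hyp}
\|\psi\|_{H^2}\le C_0h^{-\sigma}\|L\psi\|\qquad\mbox{for all }\psi\in Y_i .
\end{equation}
If $\eps$ is below a threshold that depends only on $C_0$, $\sigma$ and the data, then {\rm(P)}$_\eps$ has a solution with
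\begin{equation}\label{close}
\|u_\eps-v\|_{H^{d+4}}\le h^4 .
\end{equation}}

\paragraph{Proof.}
The boundary value problem for $\Delta^2$ with $\psi=\B_i\psi=0$ is Fredholm of index zero, and
\begin{equation}\label{ell}
\|\psi\|_{H^{l+4}}\le C\bigl(\|\Delta^2\psi\|_{H^l}+\|\psi\|_{H^2}\bigr)\qquad\mbox{for }\psi\in Y_i,\ 0\le l\le d .
\end{equation}
Indeed, for $i=1,2$ it consists of a Dirichlet or Neumann problem for $\Delta\psi$, followed by a Dirichlet problem for $\psi$. For $i=3$ the second condition reads $\Delta\psi=\mathcal H\,\partial_\nu\psi$, where $\mathcal H$ is the sum of the principal curvatures. This is a lower order perturbation of the case $i=1$.

By \eqref{hyp}, $L:Y_i\to H^d(\Omega)$ is then an isomorphism. The function $v$ is bounded in $C^2(\Ob)$ and $\|v\|_{C^{l+2}}\le Ch^{-l}$. So the coefficients of $F'[v]$ are $O(h^{-l})$ in $C^l(\Ob)$, and \eqref{ell} gives
\[
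\|\psi\|_{H^{l+4}}\le Ch^{-2}\bigl(\|L\psi\|_{H^l}+h^{-l}\|\psi\|_{H^{l+2}}\bigr).
\]
Starting from \eqref{hyp} and using this for $l=0,\dots,d$, we find
\[
\|\psi\|_{H^{d+4}}\le Ch^{-\tau}\|L\psi\|_{H^d},\qquad\tau:=\sigma+(d+1)(d+2).
\]

Let $\mathcal R(\psi):=F[v+\psi]-F[v]-F'[v]\psi$. The function $v+\psi$, with $\psi\in Y_i$, satisfies the equation and the boundary conditions exactly when
\begin{equation}\label{fix}
\psi=L^{-1}\bigl(\mathcal F_\eps(v)+\mathcal R(\psi)\bigr).
\end{equation}
If $\|\psi\|_{H^{d+4}}\le1$, then $v+\psi$ is bounded in $C^2(\Ob)$. By Moser's composition estimate, the second derivatives of $F$, evaluated at $v+\psi$, have norm at most $C(1+\|v+\psi\|_{H^{d+2}})\le Ch^{-d}$ in $H^d(\Omega)$. Taylor's formula now shows that, on the unit ball of $Y_i$,
\[
\|\mathcal R(\psi_1)-\mathcal R(\psi_2)\|_{H^d}\le Ch^{-d}\bigl(\|\psi_1\|_{H^{d+4}}+\|\psi_2\|_{H^{d+4}}\bigr)\|\psi_1-\psi_2\|_{H^{d+4}} .
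\]
Take $J:=2\tau+2d+7$ and $\rho:=h^{\tau+d+4}$. On the ball of radius $\rho$, the right-hand side of \eqref{fix} has Lipschitz constant $Ch^4$. By \eqref{res}, its value at zero has norm at most $Ch^{J-2-d-\tau}=Ch\rho$. For small $h$ it is thus a contraction of this ball into the ball of radius $\rho/2$. Its fixed point gives $u_\eps=v+\psi$, which is smooth by elliptic regularity.
\hfill$\Box$

\paragraph{Proof of Theorem 2.3.}
For (i), we apply Lemmas~3.1 and~4.1 with $\sigma=0$. The convergence follows from \eqref{exp2} and \eqref{close}. If $z_1$ and $z_2$ are solutions within distance $\delta_0\le1$ of $u$ in $C^2(\Ob)$, then $\psi:=z_1-z_2\in Y_2$ satisfies
\[
\eps\Delta^2\psi-\mathcal L\psi=\int_0^1\bigl(F'[z_2+t\psi]-\mathcal L\bigr)\psi\,dt .
\]
The right-hand side has norm at most $C\delta_0\|\psi\|_{H^2}$. If $\delta_0$ is small, \eqref{lin2} forces $\psi=0$.

For (ii), we put $\sigma:=2N+d+2$ and take $J=J(\sigma,d)$ from Lemma~4.1. Then Lemma~3.2, applied to the corresponding $v$, provides $\Theta_\eps$ and \eqref{hyp}. The bound and the convergence follow from \eqref{exp0}, \eqref{exp1}, \eqref{close} and $\|E\|\le Ch^{1/2}$. Finally, the interval $[\eps,\eps+2\eps^N]$ is not contained in $\Theta_\eps$, so $\theta$ can be sent to zero together with $\eps$.
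\hfill$\Box$

\paragraph{Proof of Corollary 2.4.}
Part (a) follows from the convergence in $C^2(\Ob)$, and (b) has just been shown. For (c), Tonelli's theorem gives
\[
\int_0^\infty\!\!\int_0^{\bar\eps}\eps^{1-N}\,\mathbf 1_{\{\alpha\eps\in\Theta_\eps\}}\,d\eps\,d\alpha
=\int_0^{\bar\eps}\eps^{-N}|\Theta_\eps|\,d\eps\le\bar\eps .
\]
For almost every $\alpha>0$ the inner integral is finite, and then
\[
|\{\eps<s:\ \alpha\eps\in\Theta_\eps\}|=o(s^{N-1}).
\]
Let $z$ solve (P)$_\eps$ with $\theta=t^{d-2}\eps$. Then $tz$ solves the problem with data $(t^df,tg)$ in which the small parameter and the boundary constant both equal $t^{d-1}\eps$. Since $d\ge3$, the value $\alpha=t^{d-2}$ has the above property for almost every $t$.
\hfill$\Box$

\section{Error estimate}

The construction also identifies the leading part of the error.

\paragraph{Theorem 5.1.}
{\it Let $u_\eps$ be a solution given by Lemma~4.1, for instance one of those in Theorem~2.3. If $i=2$, then
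\[
\|u_\eps-u\|_{C^1(\Ob)}\le C\eps,\qquad\|u_\eps-u\|_{H^2}\le C\eps^{3/4},\qquad\|u_\eps-u\|_{C^2(\Ob)}\le C\eps^{1/2}.
\]
If $i\in\{1,3\}$, then, with $u_2$ as in \eqref{u2},
\begin{gather*}
u_\eps-u=\eps\Bigl(u_2-\frac{b-\theta}{a}E\Bigr)+O(\eps^{3/2})\quad\mbox{uniformly in }\Ob,\\
\|\nabla(u_\eps-u)\|^2=\eps^{3/2}\int_\Gamma\frac{(b-\theta)^2}{2a^{3/2}}\,d\Gamma+O(\eps^2),\\
\|D^2(u_\eps-u)\|^2=\eps^{1/2}\int_\Gamma\frac{(b-\theta)^2}{2a^{1/2}}\,d\Gamma+O(\eps).
\end{gather*}}

\paragraph{Proof.}
By \eqref{close}, we may replace $u_\eps$ by $v$. For $i=2$ we use \eqref{exp2} and the bound $\|U^h\|\le Ch^{1/2}$, valid for each $U\in\mathcal S$. For $i\in\{1,3\}$, the first formula is in \eqref{exp0}. Integration along the normals gives $\int_\Omega E\,dx\le Ch$ and, for smooth $\varphi$,
\[
\int_\Omega\varphi E^2\,dx=h\int_\Gamma\frac{\varphi}{2\gamma}\,d\Gamma+O(h^2).
\]
The other two formulas follow by squaring the expansions of $\nabla(v-u)$ and $D^2(v-u)$.
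\hfill$\Box$

\paragraph{Remark 5.2.}
Consider Example~1 with $i\in\{1,3\}$. Here $b>0$. So, as $\eps,\theta\to0$, the errors in $L^\infty$, $H^1$ and $H^2$ are bounded above and below by multiples of $\eps$, $\eps^{3/4}$ and $\eps^{1/4}$. By \eqref{exp1}, $D^2u_\eps$ is positive definite where $r\ge Ch$.

For $i=1$ and small $\eps$ we also have $\Delta u_\eps>0$ in $\Omega$. Indeed, write
\[
\Delta u_\eps=(1-E)\Delta u+\theta E+\varrho .
\]
Then $\varrho=0$ on $\Gamma$, and \eqref{exp1} and \eqref{close} give $|\varrho|\le Ch$ and $|\nabla\varrho|\le C$. Hence $|\varrho|\le Ch\min\{r/h,1\}$, whereas $1-E\ge c\min\{r/h,1\}$.

\section{Improvement of the results}

In this section $i\in\{1,3\}$ and (A1)--(A3) hold. We replace (A4) by an inequality that lets the fourth order term absorb $\Pi$.
\begin{itemize}
\item[(A5)] $(M-bK)\zeta\cdot\zeta+2\sqrt2\,a|\zeta|^2>0$ on $\Gamma$ for every tangent vector $\zeta\ne0$.
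\end{itemize}

\paragraph{Theorem 6.1.}
{\it Assume {\rm(A1)--(A3)} and {\rm(A5)}. There are $\bar\eps,\bar\theta>0$ such that, for all $\eps\le\bar\eps$ and all $\theta\in[0,\bar\theta]$, problem {\rm(P)}$_\eps$ has a solution that satisfies the conclusions of Theorem~5.1.}

\paragraph{Proof.}
For $\psi\in W$, set
\[
q(\psi):=\|\psi\|_\eps^2-\int_\Omega\Pi\nabla\psi\cdot\nabla\psi\,dx .
\]
In the collar, put $\psi_n:=\partial_n\psi$, $\zeta:=\nabla\psi-\psi_nn$ and $M_\theta:=M-(b-\theta)K$. From \eqref{Pi} and \eqref{Kn} we get
\begin{equation}\label{q1}
q(\psi)\ge(1-Ch)\|\psi\|_\eps^2-C\int_\Omega E|\zeta|^2\,dx .
\end{equation}
We claim that, even without (A5),
\begin{equation}\label{q2}
q(\psi)\ge\int_\Omega E\bigl(M_\theta\zeta\cdot\zeta+2\sqrt2\,a|\zeta|^2\bigr)dx-Ch^{1/2}\|\psi\|_\eps^2 .
\end{equation}

Write $Mn=a(n+k)$ with $k\perp n$, and put
\[
\partial_k:=k\cdot\nabla,\qquad \ell:=\gamma(\psi_n+\partial_k\psi),\qquad G:=\psi_n^2+2\psi_n\partial_k\psi .
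\]
The Cauchy--Schwarz inequality for $M$ gives $M\nabla\psi\cdot\nabla\psi\ge\ell^2$. Since $M_\theta n=Mn$, we have $M_\theta\nabla\psi\cdot\nabla\psi=aG+M_\theta\zeta\cdot\zeta$. Moreover,
\begin{gather*}
M-\Pi=(1-\chi)M+\chi(1-\omega)M+EM_\theta+O(h),\\
|D^2\psi|^2\ge\chi\bigl((\partial_n\psi_n)^2+2|\partial_n\zeta|^2\bigr).
\end{gather*}
If $i=1$, we also use the classical identity $\|\Delta\psi\|^2-\|D^2\psi\|^2=\int_\Gamma\mathcal H\psi_n^2\,d\Gamma$ on $W$. By the trace inequality and \eqref{norm}, this quantity times $\eps$ is $O(h)\|\psi\|_\eps^2$. Altogether, $q(\psi)\ge I_1+I_2-Ch\|\psi\|_\eps^2$, where
\begin{align*}
I_1&:=\int_\Omega\Bigl\{\chi\bigl(h^2(\partial_n\psi_n)^2+(1-\omega)\ell^2\bigr)+aEG\Bigr\}dx,\\
I_2&:=\int_\Omega\Bigl\{2h^2\chi|\partial_n\zeta|^2+EM_\theta\zeta\cdot\zeta\Bigr\}dx .
\end{align*}

For $I_1$, we use $0\le1-\omega\le1$ and the fact that $\partial_n$ and $\partial_k$ commute up to a first order operator. This gives
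\begin{align*}
h^2(\partial_n\psi_n)^2+(1-\omega)\ell^2&\ge2h(1-\omega)\,\ell\,\partial_n\psi_n\\
&=h\gamma(1-\omega)\bigl(\partial_nG-\partial_k(\psi_n^2)\bigr)+O(h)|\nabla\psi|^2 .
\end{align*}
Multiply by $\chi$ and integrate by parts. There is no boundary term, because $\omega=1$ on $\Gamma$. As $h\,\partial_n(1-\omega)=\gamma\omega+O(h)$ and $h\,\partial_k(1-\omega)=O(h)$, the integral of the right-hand side is $-\int_\Omega aEG\,dx+O(h)\|\nabla\psi\|^2$. Hence $I_1\ge-Ch\|\nabla\psi\|^2$.

For $I_2$, we use the inequality
\begin{equation}\label{hardy}
\sqrt2\int_0^\infty e^{-y}\varphi^2\,dy\le\int_0^\infty(\varphi')^2\,dy\qquad\mbox{if }\varphi(0)=0 .
\end{equation}
To prove it, let $A$ be the operator $\varphi'\mapsto e^{-y/2}\varphi$ on $L^2(0,\infty)$. The kernel of $AA^*$ is $e^{-(y+z)/2}\min\{y,z\}$, and the integral of its square is $1/2$. So $\|A\|^2\le2^{-1/2}$, which is \eqref{hardy}.

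The field $\zeta$ vanishes on $\Gamma$. We apply \eqref{hardy} on each normal segment $0<r<h^{1/2}$, with $y=\gamma(x')r/h$, where $x'$ is the foot of the segment. Beyond the segment we continue $\zeta$ by a constant. On this strip $\chi=1$, the Jacobian of the normal coordinates is $1+O(h^{1/2})$, and $a\omega=a(x')e^{-y}+O(h)$. Outside the strip, $E\le Ch$. It follows that
\[
\sqrt2\int_\Omega aE|\zeta|^2\,dx\le h^2\int_\Omega\chi|\partial_n\zeta|^2\,dx+Ch^{1/2}\|\psi\|_\eps^2,
\]
and \eqref{q2} is proved.

By (A5) and continuity, the bracket in \eqref{q2} is at least $c|\zeta|^2$ for small $\theta$, in a fixed neighbourhood of $\Gamma$. Elsewhere $E\le Ch$. Adding a large multiple of \eqref{q2} to \eqref{q1}, we obtain, for small $h$,
\begin{equation}\label{coer}
q(\psi)\ge c\|\psi\|_\eps^2 .
\end{equation}
Now \eqref{weak} with $\eta=\psi$ gives $\|\psi\|_\eps\le C(\|L\psi\|+\|\psi\|)$ on $Y_i$.

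The last term is removed as in Lemma~3.1. A sequence with $\eps_l\to0$, $\|\psi_l\|=1$ and $\|L\psi_l\|\to0$ would be bounded in $H_0^1(\Omega)$. Since $v\to u$ in $C^\infty_{\rm loc}(\Omega)$, uniformly in $\theta$, a weak limit would be a nonzero solution of $\mathcal L\psi=0$ in $H^1_0(\Omega)$. It would lie in $W$ by elliptic regularity, against (A2). Thus \eqref{hyp} holds with $\sigma=1$, and Lemma~4.1 applies.
\hfill$\Box$

\paragraph{Remark 6.2.}
Condition (A5) always holds for quasilinear equations. In Examples~1 and~3 with $d=3$, the matrix $M-bK$ is the cofactor matrix of $D^2u-b\,\nu\otimes\nu$, and $a$ is the determinant of the tangential block of $D^2u$. So (A5) reads
\[
(b-D^2u\,\nu\cdot\nu)\,(D^2u\,\xi\cdot\xi)+(D^2u\,\nu\cdot\xi)^2<2\sqrt2\,a
\]
for all unit tangent vectors $\xi$. For a radial solution in a ball, the left-hand side is $2a$ if $i=1$ and $0$ if $i=3$. Hence (A5) holds whenever $u$ and $\Omega$ are close in $C^2$ to a radial configuration.

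\medskip
Without (A5), resonances occur even when $u$ is a quadratic polynomial.

\paragraph{Theorem 6.3.}
{\it Let $\Omega$ be the unit ball of $\mathbb R^3$, let $u=\frac12(x_1^2+x_2^2+25x_3^2)$, and consider
\begin{equation}\label{ex}
-\eps\Delta^2z+\det D^2z=25\quad\mbox{in }\Omega,\qquad z=u,\quad\Delta z=\eps\quad\mbox{on }\Gamma .
\end{equation}
For all small $\eps$ there is a solution $u_\eps$ that is invariant under rotations about the $x_3$-axis, depends continuously on $\eps$, and converges to $u$ as in Theorem~5.1. Moreover, there are arbitrarily small numbers $\eps_*>0$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] The linearization of \eqref{ex} at $u_{\eps_*}$ has a nontrivial kernel.
\item[{\rm(b)}] There are $\eps_l\to\eps_*$ and solutions $z_l$ of \eqref{ex} with $\eps=\eps_l$ that are not axisymmetric and converge to $u_{\eps_*}$ in $C^4(\Ob)$.
\end{itemize}
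In particular, for some arbitrarily small values of $\eps$, problem \eqref{ex} has infinitely many solutions with $\Delta z>0$.}

\paragraph{Proof.}
\emph{Step 1: the symmetric branch.}
Let $\phi$ be the azimuthal angle. In the collar, off the axis, use the orthonormal frame $(n,e_\phi,e_\vartheta)$, where $e_\vartheta$ is the meridian direction. The vector $e_\phi$ is an eigenvector of $D^2u$ with eigenvalue $1$. Therefore $a=D^2u\,e_\vartheta\cdot e_\vartheta\ge1$. The matrix $X:=D^2u-\Delta u\;n\otimes n$ is trace free, so $Xn\cdot n=-(1+a)$. Since $K\ge0$,
\[
M_\theta e_\vartheta\cdot e_\vartheta\ge(\cof X)\,e_\vartheta\cdot e_\vartheta=-(1+a)\ge-2a .
\]
If $\psi$ is axisymmetric, then $\zeta$ is parallel to $e_\vartheta$. So \eqref{q1} and \eqref{q2} give \eqref{coer} for such $\psi$.

The construction in the Appendix commutes with rotations, so $v$ is axisymmetric. The proof of Lemma~4.1 can thus be carried out among axisymmetric functions, with $\sigma=1$ and $\theta=\eps$. It yields $u_\eps$ for all $\eps\le\bar\eps$. The contraction depends continuously on $\eps$, and so does $u_\eps\in H^7(\Omega)$. By \eqref{close}, after reducing $\bar\eps$, the form
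\[
Q_\eps(\psi):=\int_\Omega\bigl(\eps|\Delta\psi|^2+(\cof D^2u_\eps)\nabla\psi\cdot\nabla\psi\bigr)dx
\]
is coercive on the axisymmetric elements of $W$.

\emph{Step 2: loss of positivity.}
Fix any $\eps_+\in(0,\bar\eps)$. Let $W_m\subset W$ consist of the functions invariant under the rotation by $2\pi/m$ about the axis. Write $\psi\in W_m$ as $\psi_0+\psi_1$, where $\psi_0$ is the average over $\phi$. The two parts are orthogonal for $Q_\eps$, by rotation invariance. Fourier expansion in $\phi$ gives $m\|\psi_1\|\le\|\nabla\psi_1\|$. Since $\|\nabla\psi_1\|^2\le\|\psi_1\|\,\|\Delta\psi_1\|$, we get $m\|\nabla\psi_1\|\le\|\Delta\psi_1\|$. Hence $Q_{\eps_+}$ is coercive on $W_m$ for all large $m$.

Now put $\eps_-:=25/m^2$ and
\[
\psi:=\eta(m^{1/2}x_3)\,\chi(r)\,\Phi(mr)\cos m\phi\in W_m,\qquad\Phi(y):=ye^{-y/2},
\]
where $\eta\in C_c^\infty(\mathbb R)$ and $\int\eta^2=1$. As $m\to\infty$, this function concentrates at the equator, where $\gamma=5$. Let $y=mr$ and $m^{1/2}x_3$ stay bounded. Then $\gamma r/\eps_-^{1/2}\to y$, and by \eqref{exp1}, in the above frame,
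\[
D^2u_{\eps_-}\to\operatorname{diag}(1-27e^{-y},\,1,\,25).
\]
The leading terms of $\nabla\psi$ and $\Delta\psi$ are
\[
m\eta\,(\Phi'\cos m\phi\;n-\Phi\sin m\phi\;e_\phi)\qquad\mbox{and}\qquad m^2\eta\,(\Phi''-\Phi)\cos m\phi .
\]
The Hessian of $u_{\eps_-}$ is bounded and $\Phi$ decays exponentially, so dominated convergence gives
\[
\lim_{m\to\infty}\frac{Q_{\eps_-}(\psi)}{25\pi m^{1/2}}
=\int_0^\infty\bigl\{(\Phi''-\Phi)^2+(\Phi')^2+\Phi^2-27e^{-y}\Phi^2\bigr\}dy .
\]
The integral equals $\frac{29}8+\frac12+2-\frac{27}4=-\frac58$. We fix $m$ so large that $\eps_-<\eps_+$, that $Q_{\eps_+}$ is coercive on $W_m$, and that $Q_{\eps_-}$ takes a negative value on $W_m$.

\emph{Step 3: bifurcation.}
From now on all functions are invariant under the rotation by $2\pi/m$, and $\eps\in[\eps_-,\eps_+]$. The cofactor matrix of a Hessian is divergence free. So the derivative of $\psi\mapsto-\mathcal F_\eps(u_\eps+\psi)$ is symmetric in $L^2(\Omega)$ at each point of $Y_1$. This map is therefore the $L^2$-gradient of
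\[
\mathcal E_\eps(\psi):=-\int_0^1\!\!\int_\Omega\mathcal F_\eps(u_\eps+t\psi)\,\psi\,dx\,dt ,
\]
whose second variation at zero is $Q_\eps$.

Let $V\subset Y_1$ be spanned by the invariant Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $\Lambda$, and let $V^\perp$ be its orthogonal complement in $L^2$. On $W_m\cap V^\perp$ we have $\|\Delta\psi\|^2\ge\Lambda\|\nabla\psi\|^2$. For large $\Lambda$, the forms $Q_\eps$ are thus uniformly coercive there. The linearization, projected onto $V^\perp$, is then an isomorphism from $Y_1\cap V^\perp$ to $H^3(\Omega)\cap V^\perp$, being injective and a compact perturbation of $\eps\Delta^2$.

By the implicit function theorem, for $z$ in a fixed small ball of $V$ there is a unique small $w_\eps(z)\in Y_1\cap V^\perp$ with $\mathcal F_\eps(u_\eps+z+w_\eps(z))\in V$, and $w_\eps(0)=0$. The function
\[
\mathcal G_\eps(z):=\mathcal E_\eps(z+w_\eps(z))
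\]
depends continuously on $\eps$ in the $C^2$ norm, and its critical points give solutions of \eqref{ex}. Zero is a critical point. Its Hessian is the form
\[
z\mapsto\min\{Q_\eps(z+w):\ w\in W_m\cap V^\perp\}.
\]
By Step~2, this form is positive definite for $\eps=\eps_+$ and has a negative direction for $\eps=\eps_-$.

We use the homotopy invariance of critical groups \cite[Chapter~8]{MW}: if a continuous path of $C^2$ functions has the centre of a fixed closed ball as its only critical point in that ball, then the critical groups of this point are constant along the path. Here the group of degree zero is nontrivial at $\eps_+$, where zero is a strict minimum. It is trivial at $\eps_-$, where there is a direction of strict descent. Consequently there are $\eps_l\to\eps_*\in[\eps_-,\eps_+]$ and nonzero critical points of $\mathcal G_{\eps_l}$ that tend to zero.

These points give solutions $z_l\ne u_{\eps_l}$ that converge to $u_{\eps_*}$ in $H^7(\Omega)$. If the linearization at $u_{\eps_*}$ were injective, local uniqueness would exclude such solutions. This proves (a). Local uniqueness does hold among axisymmetric functions, by Step~1. So $z_l$ is not axisymmetric for large $l$, which proves (b).

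Finally, $\Delta u_{\eps_*}>0$ on $\Ob$ by Remark~5.2 and the boundary condition. Hence $\Delta z_l>0$ for large $l$, and the rotations of $z_l$ are infinitely many solutions. Since $\eps_+$ was arbitrary, the proof is complete.
\hfill$\Box$

\section{Appendix}

\paragraph{Proof of Proposition 2.1.}
Let $\mathcal A:=C^\infty(\Ob\times[0,1])\oplus\mathcal S$. We call the two components of an element its outer part and its layer part. The outer part is the limit as $y\to\infty$. The space $\mathcal A$ is closed under products and under composition with smooth functions, and these operations commute with taking the outer part. For $U\in\mathcal S$,
\[
\nabla(U^h)=\bigl(\nabla_xU+h^{-1}U'n\bigr)^h .
\]

Consider $\tilde v:=u+\sum_{j=2}^Jh^j(u_j+U_j^h)$, with coefficients to be chosen. Treating $y$ as an independent variable, we see that $\tilde v$, $\nabla\tilde v$, $D^2\tilde v$ and $h^2\Delta^2\tilde v$ are polynomials in $h$ with coefficients in $\mathcal A$. The function $u_j$ first enters them at order $h^j$. The function $U_j$ first enters at order $h^{j-2}$, through $U_j''\,n\otimes n$ in $D^2\tilde v$ and through $U_j''''$ in $h^2\Delta^2\tilde v$.

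Let $G_j\in\mathcal A$ be the Taylor coefficients of $\mathcal F_\eps(\tilde v)$ with respect to $h$, at fixed $(x,y,\theta)$. The outer parts of $G_0$ and $G_1$ vanish. For $2\le j\le J$, the outer part of $G_j$ has the form
\begin{equation}\label{outer}
\mathcal Lu_j-f_j,
\end{equation}
where $f_j$ is determined by $u$ and the $u_l$ with $l<j$, and $f_2=\Delta^2u$.

The layer part of $G_0$ is
\[
-U_2''''+F(D^2u+U_2''\,n\otimes n,\nabla u,u,x).
\]
If $i=2$, it vanishes for $U_2=0$. Otherwise it equals $-U_2''''+aU_2''$ by (A3), and it vanishes for the function $U_2$ in the statement. In both cases, using \eqref{Kb} and \eqref{Kn} in the second,
\[
F_X(D^2u+U_2''\,n\otimes n,\nabla u,u,x)\,n\cdot n=a .
\]
So, for $3\le j\le J$, the layer part of $G_{j-2}$ is
\begin{equation}\label{layer}
-U_j''''+aU_j''-R_j,
\end{equation}
where $R_j\in\mathcal S$ is determined by the terms of index less than $j$.

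On $\Gamma$ we have $y=0$. If $i\ne2$, the expression $\B_i\tilde v-\theta$ is a polynomial in $h$. Its constant term is $b+U_2''-\theta=0$. For $3\le j\le J$, its coefficient of order $j-2$ is $U_j''|_{y=0}$ plus terms of index less than $j$. If $i=2$, the same description applies to $h(\B_2\tilde v-\theta)$, with constant term zero and with $-U_j'''$ in place of $U_j''$.

We define $u_2$ by \eqref{u2} and proceed by induction on $j=3,\dots,J$. Set
\begin{gather*}
Z_j:=\chi\,\alpha_j\,e^{-\gamma y}+\frac1{2\gamma}\int_0^\infty e^{-\gamma|y-z|}R_j(x,z,\theta)\,dz,\\
U_j:=\int_y^\infty(z-y)\,Z_j(x,z,\theta)\,dz,
\end{gather*}
where $\alpha_j(x,\theta)$ is smooth and constant along the normals. Then $U_j\in\mathcal S$, $U_j''=Z_j$, and \eqref{layer} vanishes. Since $\gamma>0$, either $Z_j|_{y=0}$ or $Z_j'|_{y=0}$ can be prescribed on $\Gamma$ by a unique choice of $\alpha_j$. We use this to cancel the boundary coefficient of order $j-2$. Next, by (A2), we choose $u_j$ so that \eqref{outer} vanishes and $u_j=-U_j|_{y=0}$ on $\Gamma$. All these functions are smooth in $\theta$.

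With these choices, $\tilde v=g$ on $\Gamma$ and $G_0=\dots=G_{J-2}=0$. By Taylor's formula, $\mathcal F_\eps(\tilde v)$ is $h^{J-1}$ times a smooth function of $(x,y,\theta,h)$, evaluated at $y=r/h$. This function has bounded derivatives of all orders and does not depend on $y$ outside the support of $\chi$. Hence $\|\mathcal F_\eps(\tilde v)\|_{C^l(\Ob)}\le C_lh^{J-1-l}$.

It remains to correct the second boundary condition. We have $\B_i\tilde v-\theta=h^{J-2}e_h$, where $e_h$ is a polynomial in $h$ with coefficients in $C^\infty(\Gamma\times[0,1])$. Extend $e_h$ constantly along the normals and put
\[
z_h:=-\tfrac12\chi r^2e_h\quad\mbox{if }i\in\{1,3\},\qquad z_h:=\tfrac16\chi r^3e_h\quad\mbox{if }i=2 .
\]
Then $z_h=0$ and $\B_iz_h=-e_h$ on $\Gamma$, so $v=\tilde v+h^{J-2}z_h$ satisfies both boundary conditions. The correction changes $\mathcal F_\eps$ by $O(h^{J-2-l})$ in $C^l(\Ob)$, which proves \eqref{res}.
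\hfill$\Box$

\end{document}
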